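# A short proof of the Cianchi–Korobkov–Kristensen theorem on the distortion of Hausdorff measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cianchi, Korobkov and Kristensen proved that an Orlicz–Sobolev map sends sets of small $\mathcal H^\varphi$ measure, or content, to sets of small $\mathcal H^\psi$ measure, or content, for an explicit gauge $\psi$. We give an elementary, self-contained proof of their theorem in full generality. Once $\psi$ is written as a Legendre transform, the proof consists of one application of Young's inequality and one greedy selection of balls.

## 1. The theorem and what is new

We write $|S|$ for Lebesgue measure in $\mathbb R^n$, $\omega_n$ for the volume of the unit ball, and $n'=n/(n-1)$. As in [CKK], "increasing" is meant strictly. A *gauge* is a continuous increasing function $h:[0,\infty)\to[0,\infty)$ with $h(0)=0$.

For $0<\sigma\le\infty$, let $\mathcal H^h_\sigma(E)$ be the infimum of $\sum_i h(\operatorname{diam}E_i)$ over countable covers of $E$ by bounded sets of diameter at most $\sigma$. The Hausdorff measure is $\mathcal H^h=\lim_{\sigma\to0}\mathcal H^h_\sigma$, and the Hausdorff content is $\mathcal H^h_\infty$.

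The hypotheses are those of [CKK]. Let $\varphi$ be a gauge such that $\varphi(r)/r^n$ is non-increasing. Let $A:[0,\infty)\to[0,\infty)$ be convex and vanish exactly at $0$. If $n=1$, assume that $A(t)/t$ tends to $0$ as $t\to0$ and to $\infty$ as $t\to\infty$. If $n\ge2$, assume that

$$
\int_1^\infty\Big(\frac t{A(t)}\Big)^{\frac1{n-1}}dt<\infty,
\qquad
\int_0^1\Big(\frac t{A(t)}\Big)^{\frac1{n-1}}dt=\infty. \tag{1}
$$

The conjugate of $A$ is $\widetilde A(v)=\sup_{t\ge0}\{vt-A(t)\}$. Let $B=A$ if $n=1$. If $n\ge2$, let $B$ be the conjugate of $\tau\mapsto\tau^{n'}\int_\tau^\infty\widetilde A(v)\,v^{-1-n'}dv$. Put

$$
J(s)=s\,B^{-1}\big(\varphi(s)/s^n\big),\qquad J(0)=0,\qquad \psi=\varphi\circ J^{-1}.
$$

Lemma 1 below shows that these definitions make sense.

For an open set $\Omega\subset\mathbb R^n$, the space $V^{1,A}(\Omega,\mathbb R^m)$ consists of the weakly differentiable maps $u$ with $\int_\Omega A(|\nabla u|/\lambda)<\infty$ for some $\lambda>0$. We always take the continuous representative. Its existence is classical, and also follows from our argument (see the final remark).

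**Theorem** ([CKK, Theorem 3.1]). *Let $n,m\ge1$ and $u\in V^{1,A}(\Omega,\mathbb R^m)$. For every $\varepsilon>0$ there is $\delta>0$ such that, for every set $E\subset\Omega$:*

*(i) if $\mathcal H^\varphi(E)<\delta$, then $\mathcal H^\psi(u(E))<\varepsilon$;*

*(ii) if $\Omega=\mathbb R^n$ and $\mathcal H^\varphi_\infty(E)<\delta$, then $\mathcal H^\psi_\infty(u(E))<\varepsilon$.*

We prove both parts with an explicit bound. If $\lambda\ge1$ is as above and $0<\delta\le\varphi(1)$, then the measure in (i) and the content in (ii) of $u(E)$ are at most

$$
C_n\lambda^n\Big(\delta+\sup_{S\subset\Omega,\ |S|\le\omega_n\delta/\varphi(1)}\int_S A\big(|\nabla u|/\lambda\big)\Big), \tag{2}
$$

where $C_n$ depends only on $n$. This tends to $0$ with $\delta$, by the absolute continuity of the integral.

### Previous work

Building on Gehring and Väisälä [GV], Kaufman [K] treated $A(t)=t^p$ with $p>n$ and $\varphi(r)=r^\alpha$. There $\psi(r)$ is a multiple of $r^{\alpha p/(p-n+\alpha)}$. His proof uses Morrey's inequality on dyadic cubes; see also the recent survey [T]. Lusin's condition (N) under sharp integrability assumptions is due to Kauhanen, Koskela and Malý [KKM]. Logarithmic cases were studied in [RZZ] and [KMZ].

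The general theorem is due to Cianchi, Korobkov and Kristensen [CKK], and I know of no proof other than theirs. It rests on:

- a sharp Orlicz–Morrey inequality on cubes, quoted from [AC];
- the embedding into locally uniformly continuous functions, quoted from [C1];
- the equivalence of (1) with integral conditions on $\widetilde A$, quoted from [C2];
- four lemmas on $B$, $J$ and $\psi$ [CKK, Lemmas 4.1–4.4], leading to the doubling property of $\psi$ and the inequality $\psi(st)\le\varphi(t)+t^nB(s)$;
- the comparison of Hausdorff measures with dyadic net measures.

Their covering argument is then run separately for (i) and (ii). Their paper also contains refinements and sharpness examples, which we do not discuss.

### What is new

The contribution of this note is a proof that quotes none of the results in this list. It comes from two observations.

1. **Work at the scale of the image.** At the scale $s=J^{-1}(D)$, the number $\psi(D)$ is exactly a Legendre transform of an integral of the Riesz kernel over $\{|z|<s\}$ (Lemma 1). For a ball whose image has size $D$, Young's inequality therefore bounds $\psi(D)$ directly (Lemma 2). This removes the intermediate Morrey inequality, the inequality for $\psi(st)$ and the doubling of $\psi$. It also yields the uniform continuity that we need.

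2. **Order the balls by the size of their images.** A greedy selection then handles any overlapping cover. Dyadic cubes and net measures are not needed, and one estimate gives both (i) and (ii).

The outer frame is the same as in [GV], [K] and [CKK]: estimate each piece of a cover and sum. Using Riesz potentials to bound oscillation is classical (see [GT], [KKM]). Vitali-type selection on the image side is a known device for proving condition (N); see [MM] and [KMZ, §3.2].

### Tools

Besides basic measure theory, we use Young's inequality $ab\le A(a)+\widetilde A(b)$, the fact that $A$ is the conjugate of $\widetilde A$, and one textbook estimate [GT, Lemma 7.16]. If $Q$ is an open ball, $u\in W^{1,1}(Q,\mathbb R^m)$, and $u_Q$ is the mean of $u$ on $Q$, then

$$
|u(x)-u_Q|\le\frac{2^n}{n\omega_n}\int_Q|\nabla u(y)|\,|x-y|^{1-n}\,dy
\qquad\text{for a.e. }x\in Q. \tag{3}
$$

Its usual proof works for all $n$ and $m$. For smooth $u$, bound $|u(x)-u(y)|$ by the integral of $|\nabla u|\mathbf 1_Q$ along the ray from $x$ through $y$, and average over $y\in Q$ in polar coordinates about $x$. The general case follows by approximation.

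## 2. The gauge $\psi$

Put

$$
c=\frac{\max\{1,n-1\}}{n\omega_n},\qquad
F(\tau,s)=c\int_{|z|<s}\widetilde A\big(\tau|z|^{1-n}\big)\,dz .
$$

**Lemma 1.** *The functions $B$ and $J$ are increasing homeomorphisms of $[0,\infty)$, so $\psi$ is a gauge. If $s>0$ and $D=J(s)$, then*

$$
\psi(D)=\varphi(s)=\sup_{\tau\ge0}\{\tau D-F(\tau,s)\}. \tag{4}
$$

*Proof.* If $n=1$, then $F(\tau,1)=\widetilde A(\tau)$. If $n\ge2$, polar coordinates and the substitution $v=\tau|z|^{1-n}$ give $F(\tau,1)=\tau^{n'}\int_\tau^\infty\widetilde A(v)v^{-1-n'}dv$. In both cases $B$ is the conjugate of $F(\cdot,1)$. Since $s^nF(t,1)=F(ts^{n-1},s)$,

$$
W(D,s):=s^nB(D/s)=\sup_{\tau\ge0}\{\tau D-F(\tau,s)\}.
$$

The equation $J(s)=D$ says that $\varphi(s)=W(D,s)$, which is (4).

It remains to check that $B$ and $J$ are invertible. Clearly $W$ is non-increasing in $s$. We claim that, for $D>0$,

$$
0<W(D,s)<\infty,\qquad \lim_{s\to\infty}W(D,s)=0. \tag{5}
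$$

For $n=1$ this is immediate, because $W(D,s)=sA(D/s)$. Let $n\ge2$, and let $\ell(v)$ be the length of the interval $\{t\ge0:A(t)\le vt\}$. The definition of $\widetilde A$ gives $\widetilde A(v)\le v\ell(v)\le\widetilde A(2v)$. Hence $G(\tau,s)=F(\tau,s)/\tau$ satisfies

$$
\frac{G(\tau,s)}{n-1}\le\int_0^s\ell(\tau\rho^{1-n})\,d\rho
=\int_0^\infty\min\Big\{s,\Big(\frac{\tau t}{A(t)}\Big)^{\frac1{n-1}}\Big\}\,dt
\le\frac{2G(2\tau,s)}{n-1},
$$

where the equality is Tonelli's theorem. By (1) and dominated convergence, $G\to0$ as $\tau\to0$. Thus $W>0$.

By (1) and monotone convergence, $G\to\infty$ when either variable tends to $\infty$ with the other fixed. By convexity, $G$ is non-decreasing in $\tau$, so $G(\tau_0,s)\ge D$ implies $W(D,s)\le\tau_0D$. Fixing $s$ and taking $\tau_0$ large gives $W<\infty$. Fixing any $\tau_0>0$ and taking $s$ large gives the limit in (5).

So $B=W(\cdot,1)$ is convex, finite and vanishes only at $0$. It is therefore an increasing homeomorphism of $[0,\infty)$. For $D>0$, the function $s\mapsto\varphi(s)-W(D,s)$ is continuous and increasing. By (5), it is negative for small $s$ and positive for large $s$. It has exactly one zero, and this zero increases with $D$. Thus $J$ is an increasing bijection of $[0,\infty)$, hence a homeomorphism. ∎

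## 3. One ball

Fix $u$ as in the theorem and $\lambda\ge1$ such that $g=|\nabla u|/\lambda$ satisfies $\int_\Omega A(g)<\infty$. Put

$$
L=9\cdot2^n\lambda,\qquad
\mu(S)=cL^n\int_SA(g),\qquad
\eta(h)=\sup_{S\subset\Omega,\ |S|\le h}\mu(S).
$$

Then $\eta(h)\to0$ as $h\to0$.

**Lemma 2.** *If $Q$ is an open ball of radius $r$ with $\overline Q\subset\Omega$, then*

$$
\psi\big(3\operatorname{diam}u(Q)\big)\le\max\{\varphi(2Lr),\ \mu(Q)\}.
$$

*Proof.* We may assume that $d=\operatorname{diam}u(Q)>0$. Write $3d=J(s)$, so that $\psi(3d)=\varphi(s)$. If $s\le2Lr$, we are done.

Suppose $s>2Lr$. The set $\{x\in Q:|u(x)-u_Q|>d/3\}$ is open and non-empty, so it contains a point $x$ at which (3) holds. Substituting $y=x+z/L$, we get

$$
3d\le cL\int_Q g(y)\,|x-y|^{1-n}dy=c\int_{L(Q-x)}g(x+z/L)\,|z|^{1-n}dz .
$$

The set $L(Q-x)$ lies in $\{|z|<s\}$. Multiply by $\tau\ge0$ and apply Young's inequality:

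$$
3d\,\tau\le c\int_{L(Q-x)}\Big[A\big(g(x+z/L)\big)+\widetilde A\big(\tau|z|^{1-n}\big)\Big]dz\le\mu(Q)+F(\tau,s).
$$

By (4), $\psi(3d)\le\mu(Q)$. ∎

Since $\mu(Q)\le\eta(\omega_nr^n)$ and $\psi$ is a gauge, Lemma 2 also shows that

$$
\operatorname{diam}u(Q)\to0\quad\text{as }r\to0,\ \text{uniformly in }Q. \tag{6}
$$

## 4. Proof of the theorem

Let $0<\delta\le\varphi(1)$, and let $E$ satisfy the hypothesis of (i) or (ii).

**The cover.** There is a countable cover of $E$ by open balls $Q_i$ of radii $r_i$ such that

$$
\overline{Q_i}\subset\Omega,\qquad \sum_i\varphi(r_i)<\delta .
$$

In case (ii), take a cover with $\sum_i\varphi(\operatorname{diam}E_i)<\delta$ in which every $E_i$ meets $E$. Replace $E_i$ by a ball centred in $E_i\cap E$, with radius slightly larger than $\operatorname{diam}E_i$.

In case (i), split $\Omega$ into countably many disjoint Borel sets $P_k$ with compact closures in $\Omega$. Borel sets are $\mathcal H^\varphi$-measurable, so $\sum_k\mathcal H^\varphi(E\cap P_k)=\mathcal H^\varphi(E)<\delta$. Apply the same replacement to a sufficiently fine, nearly optimal cover of each $E\cap P_k$. In this case $\sup_i r_i$ can be made as small as we wish.

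Since $\varphi(r_i)<\varphi(1)$, we have $r_i<1$, and hence $r_i^n\le\varphi(r_i)/\varphi(1)$. Therefore $|\bigcup_iQ_i|\le\omega_n\delta/\varphi(1)$.

**The selection.** Let $d_i=\operatorname{diam}u(Q_i)$. Discard the balls with $d_i=0$, since their images are points and cost nothing to cover. If infinitely many balls remain, then $r_i\to0$, so $d_i\to0$ by (6). We may therefore number the balls so that $d_1\ge d_2\ge\cdots$.

Go through the list, and keep a ball if it is disjoint from all the balls kept before it. For a kept ball $Q_i$, put

$$
Y_i=\bigcup\{u(Q_j):\ j\ge i,\ Q_j\cap Q_i\ne\emptyset\}.
$$

Each set in this union meets $u(Q_i)$ and has diameter at most $d_i$, so $\operatorname{diam}Y_i\le3d_i$. Every $Q_j$ is kept or meets an earlier kept ball, so the sets $Y_i$ cover all the sets $u(Q_j)$.

**The sum.** Let $\sigma>0$ satisfy $\sigma\ge3d_i$ for all $i$. We use Lemma 2, the inequality $\varphi(2Lr)\le(2L)^n\varphi(r)$, and the disjointness of the kept balls:

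$$
\mathcal H^\psi_\sigma(u(E))\le\sum_{i\text{ kept}}\psi(3d_i)
\le(2L)^n\sum_i\varphi(r_i)+\mu\Big(\bigcup_iQ_i\Big)
\le(2L)^n\delta+\eta\Big(\frac{\omega_n\delta}{\varphi(1)}\Big).
$$

In case (ii), take $\sigma=\infty$. In case (i), the radii can be taken uniformly small, so by (6) the estimate holds for every $\sigma>0$; let $\sigma\to0$. This proves the bound (2) in both cases, and with it the theorem. ∎

**Remark (the continuous representative).** Without assuming continuity, the proof of Lemma 2 works for any finite $d>0$ not exceeding the essential oscillation of $u$ on $Q$. Indeed, the set $\{|u-u_Q|>d/3\}$ still has positive measure in $Q$. So (6) holds for essential oscillations. The means of $u$ over balls of radius $r$, which are continuous functions of the centre, then converge locally uniformly as $r\to0$. By Lebesgue's differentiation theorem, their limit is a continuous representative of $u$.
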